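\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CG}{\mathcal G}
\newcommand{\tG}{\widetilde G}
\newcommand{\hO}{\widehat O}
\newcommand{\hS}{\widehat S}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Reducts of real closed fields which expand a group}
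\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary real closed field $R$, we classify all structures between the pure group $\la R;+\ra$ and the field, and determine the inclusions among them. The four intermediate structures of Abu Saleh and Peterzil are those in which every scalar multiplication is definable.

We prove the classification with any semialgebraic group law in place of addition. For example, exactly four structures lie strictly between $\la\mathbb R;\cdot\ra$ and the real field. All these reducts are generated by the group law and binary relations. We show that for reducts in general there is no bound on the arity of generators.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Abu Saleh and Peterzil \cite{AP}: if $R$ is a real closed field, then exactly four structures lie strictly between the $R$-vector space $R$ and the field $\CR_{alg}=\la R;<,+,\cdot\ra$. We remove the hypothesis that the scalar multiplications are definable, and then replace addition by an arbitrary semialgebraic group law.

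Definability always allows parameters. A \emph{reduct} of $\CN$ is a structure on the same universe all of whose definable sets are definable in $\CN$. Structures with the same definable sets are identified. The reducts will be described by the following data.

\begin{defn}\label{def:frame}
A \emph{frame} over $R$ is a tuple $F=(K,O,\sim,S,\eps)$ such that:
\begin{enumerate}
\item[(F1)] $K$ is a subfield of $R$, and $S\sub O$ are convex subgroups of $\la R;+\ra$;
\item[(F2)] $\sim$ is an equivalence relation on $O\setminus\{0\}$, and each class, together with $0$, is a $K$-subspace of $R$;
\item[(F3)] if $a\sim\lambda a$ and $0<|c|\le |a|$, then $c\sim\lambda c$;
\item[(F4)] $S\setminus\{0\}$ is either empty or a class;
\item[(F5)] $\eps\in\{0,1\}$, and $\eps=1$ only if $O=R$.
\end{enumerate}
Frames are ordered componentwise. We let $\CR_F$ be the expansion of $\la R;+\ra$ by
\begin{itemize}
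\item the maps $x\mapsto\lambda x$, for $\lambda\in K$;
\item the segments $\Sigma(\lambda,a)=\{(x,\lambda x):0<x<a\}$, for $a,\lambda>0$ with $a\sim\lambda a$;
\item all semialgebraic subsets of $[0,s]^n$, for $0<s\in S$ and $n\geq1$;
\item the order $<$, if $\eps=1$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
Let $R$ be a real closed field. The map $F\mapsto\CR_F$ is an order isomorphism from the set of frames over $R$ onto the set of proper reducts of $\CR_{alg}$ which expand $\la R;+\ra$.
\end{thm}

Over the reals the theorem becomes a short list. For a subfield $K$, let $\Lambda_K$ be the family of maps $x\mapsto\lambda x$ with $\lambda\in K$. Let $\Lambda_K^*$ and $<^*$ denote the restrictions of these maps and of the order to $(0,1)$, and let $\mathfrak B$ be the family of bounded semialgebraic sets.

\begin{cor}\label{cor:arch}
If $R$ is archimedean, the structures between $\la R;+\ra$ and $\CR_{alg}$ are
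\begin{gather*}
\CR_{alg},\\
\la R;+,\Lambda_K,\mathfrak B\ra,\qquad \la R;<,+,\Lambda_K,\mathfrak B\ra,\\
\la R;<^*,+,\Lambda_K,\Lambda_L^*\ra,\qquad \la R;<,+,\Lambda_K,\Lambda_L^*\ra,\\
\la R;+,\Lambda_K\ra,
\end{gather*}
where $K\sub L$ range over the subfields of $R$. The list has no repetitions.
\end{cor}

\begin{rem}
\begin{enumerate}
\item For any $R$, if $K=R$ then either $O=0$ or $R\setminus\{0\}$ is a single class. This leaves five frames, which give the vector space and the four structures of \cite{AP}.
\item When $R$ is not archimedean, the definable segments are no longer described by a field $L$. For instance, take $K=\Q$, any convex subgroup $O\ni1$, and a single class. The slopes definable on $(0,1)$ are then the elements of $O$, which need not form a ring.
\end{enumerate}
\end{rem}

In Section \ref{sec:setting} we define frames for every connected one-dimensional semialgebraic group, and state the classification in that generality (Theorem \ref{thm:general}). It has the following consequence.

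\begin{thm}\label{thm:groups}
Let $*$ be a semialgebraic group law on a cofinite subset of $R$, and let $G$ be the identity component.
\begin{enumerate}
\item The structures between $\la R;*\ra$ and $\CR_{alg}$ form a partial order isomorphic to that of the frames of $G$, with a top element added if $G$ is torsion-free.
\item Each of them is generated by $*$ and its definable subsets of $R^2$.
\item The proper reducts of $\CR_{alg}$ which expand $\la R;\cdot\ra$ correspond bijectively to the triples $(O,S,\eps)$, where $S\sub O$ are convex subgroups of $\la R_{>0};\cdot\ra$, $\eps\in\{0,1\}$, and $\eps=1$ only if $O=R_{>0}$. If $R$ is archimedean, exactly four of them properly expand $\la R;\cdot\ra$.
\end{enumerate}
\end{thm}

We do not classify the reducts which define no such group law. Proposition \ref{prop:nogroup} shows that they behave differently: there is no $n$ such that all reducts of $\CR_{alg}$ are generated by $n$-ary relations.

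Ordered additive reducts were studied by Pillay, Scowcroft and Steinhorn \cite{PSS}, by Marker, Peterzil and Pillay \cite{MPP}, and by Peterzil \cite{Pe1}, who also treated expansions of $\la\mathbb R;<,\cdot\ra$. Quantifier elimination with partial endomorphisms or bounded relations appears in \cite{LP,Be}. The group $S$ records the short intervals of Peterzil \cite{Pe2}. For an ordered group, the statement that a reduct is generated by its frame is close to the structure theorems of Edmundo \cite{Ed} and Eleftheriou \cite{El}. The main work here is to prove it when the order is definable only on some intervals, or on none, and to determine exactly which frames occur.

The passage from plane curves to all definable sets through the algebraic closure follows the plan of \cite{AP}. In that paper the order is definable on every bounded interval, and each definable subset of $R$ in an unordered reduct is bounded or co-bounded. Our substitute for bounded sets is the notion of a \emph{thin} set (Section \ref{sec:thin}), which also makes sense in compact groups. Other borrowed arguments are credited where they occur. We use the basic theory of o-minimality \cite{vdD} freely.

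\section{One-dimensional groups and their frames}\label{sec:setting}

\subsection{The setting}
Let $G$ be a semialgebraically connected one-dimensional semialgebraic group over $R$. Let $\CG_{alg}$ be $G$ equipped with all semialgebraic subsets of its powers. By \cite{Pi,Ra}, $G$ is a divisible abelian Nash group, which we write additively, and it is of one of two types.
\begin{itemize}
\item $G$ is a \emph{line}: a semialgebraic order $<$ makes it an ordered group. We put $\tG=G$.
\item $G$ is a \emph{circle}: it has an invariant semialgebraic circular order. Cutting at $0$ gives a linear order $<$ on $G$. With the lexicographic order and addition with carry, $\tG=\Z\times G$ is a divisible ordered group, and $G=\tG/\Z u$ for $u=(1,0)$. We identify the set $G$ with $[0,u)$.
\end{itemize}
In both cases $\CG_{alg}$ is o-minimal for $<$. In a circle, $a\in\tG$ is \emph{small} if $|a|\le u/4$. In a line every element is small. Intervals with small endpoints are identified with their images in $G$. Topological terms refer to the group topology.

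Fix a nonzero invariant differential $\omega$ on $G$. If $f$ is a semialgebraic function between intervals of $\tG$, its $R$-valued derivative is defined, outside a finite set, by $f^*\omega=f'\omega$. It satisfies the sum and chain rules, and its sign governs monotonicity. We call a differentiable $f$ \emph{affine of slope $\lambda$} if $f'\equiv\lambda$. The following is derived from \cite{HP2,HP3} in the Appendix.

\begin{fact}\label{fact:slopes}
One of the following holds.
\begin{enumerate}
\item[(a)] $G$ is semialgebraically isomorphic to $\la R;+\ra$, or to $[0,1)$ with addition modulo $1$.
\item[(b)] Over every real closed extension of $R$, every affine function has rational slope.
\end{enumerate}
\end{fact}

In case (a) we put $\Lambda=R$ and identify $\tG$ with $R$ or with the convex hull of $\Z$. In case (b) we put $\Lambda=\Q$. Every affine function then has the form $x\mapsto b+\lambda(x-c)$ with $\lambda\in\Lambda$.

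\begin{lem}\label{lem:subgroups}
Let $H$ be a one-dimensional semialgebraic subgroup of $G^2$ with infinite first projection. If $G$ is a line, then $H$ is the graph of $x\mapsto\lambda x$ for some $\lambda\in\Lambda$. If $G$ is a circle, then $H\sub\{(x,y):ny=mx\}$ for some integers $n\geq1$ and $m$.
\end{lem}

\begin{proof}
The group $H$ projects onto $G$ with a kernel of finite order $n$, and $n=1$ in a line. Sending $x$ to $ny$, for $(x,y)\in H$, gives a semialgebraic endomorphism of $G$. It is differentiable somewhere, hence everywhere, with constant derivative $\lambda$. In a circle its lift $x\mapsto\lambda x$ takes $u$ into $\Z u$, so $\lambda\in\Z$.
\end{proof}

\subsection{Frames}

\begin{defn}
A \emph{frame of $G$} is a tuple $F=(K,O,\sim,S,\eps)$ such that:
\begin{enumerate}
\item[(F1)] $K$ is a subfield of $\Lambda$, equal to $\Q$ if $G$ is a circle, and $S\sub O$ are convex subgroups of $\tG$;
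\item[(F2)] $\sim$ is an equivalence relation on $O\setminus\{0\}$, and the class of $a$, together with $0$, is a $K$-subspace of $\Lambda a$;
\item[(F3)] if $a\sim\lambda a$ and $0<|c|\le|a|$, then $c\sim\lambda c$;
\item[(F4)] if $0\neq a\in S$, then the class of $a$ is $(\Lambda a\cap S)\setminus\{0\}$;
\item[(F5)] $\eps\in\{0,1\}$, and $\eps=1$ only if $G$ is a line and $O=G$.
\end{enumerate}
The expansion $\CG_F$ of $\la G;+\ra$ is defined as in Definition \ref{def:frame}, with $a$, $\lambda a$ and $s$ required to be small. The maps from $K$ are omitted if $G$ is a circle.
\end{defn}

For $G=\la R;+\ra$ this is Definition \ref{def:frame}. If $\Lambda=\Q$, then $K=\Q$ and $\sim$ is rational proportionality, so a frame is just a triple $(O,S,\eps)$.

\begin{thm}\label{thm:general}
The map $F\mapsto\CG_F$ is an order isomorphism from the frames of $G$ onto the structures between $\la G;+\ra$ and $\CG_{alg}$, where $\CG_{alg}$ itself is included if $G$ is a circle and excluded if $G$ is a line.
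\end{thm}

\subsection{The frame of a reduct}
Let $\CM$ be a structure between $\la G;+\ra$ and $\CG_{alg}$. Call it \emph{ordered} if it defines $<$. We attach to it a tuple $F(\CM)=(K,O,\sim,S,\eps)$.

If $G$ is a circle, let $K=\Q$ and $\eps=0$. If $G$ is a line, let $K$ be the field of all $\lambda\in\Lambda$ such that $x\mapsto\lambda x$ is definable, and let $\eps=1$ exactly when $\CM$ is ordered. Both $O$ and $S$ contain $0$. For nonzero $a$ and $\lambda a$ in $\tG$, where $\lambda\in\Lambda$, take $a_0=|a|/n$ with $n$ so large that $a_0$ and $\lambda a_0$ are small, and declare:
\begin{itemize}
\item $a\in O$ if $(0,a_0)$ is definable;
\item $a\sim\lambda a$ if $\Sigma(|\lambda|,a_0)$ is definable;
\item $a\in S$ if all semialgebraic subsets of all powers of $[0,a_0]$ are definable.
\end{itemize}
For $0<b<a_0$ we have
\begin{equation}\label{eq:sub}
(0,b)=(0,a_0)\cap\bigl((0,a_0)+b-a_0\bigr).
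\end{equation}
Thus each condition passes to smaller $a_0$. By taking finite unions of translates, it also passes to small integer multiples of $a_0$. So the choice of $n$ is irrelevant.

\begin{lem}\label{lem:frame}
$F(\CM)$ is a frame, and $\CG_{F(\CM)}$ is a reduct of $\CM$.
\end{lem}

\begin{proof}
We have just seen (F1) and (F3). Both projections of a definable segment are definable intervals, so $\sim$ is a relation on $O\setminus\{0\}$. Inverses, compositions, sums and differences of definable linear maps on small intervals are definable. So are the restrictions of maps from $K$ to such intervals; for rational slopes, use the inverse of $x\mapsto nx$. This gives (F2). If $a,\lambda a\in S\setminus\{0\}$, the segment is definable by the definition of $S$. If $a\in S$ and $a\sim\lambda a$, transporting sets along the segment shows that $\lambda a\in S$. This gives (F4). The rest is immediate.
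\end{proof}

Suppose that $r\in O$ is small and positive. On an interval of length at most $r$, we have $x<y$ if and only if $y-x\in(0,r]$. Hence $\CG_{F(\CM)}$ defines the order on each finite union of such intervals. In particular, on a circle $\CM$ is ordered exactly when $O=\tG$. By \eqref{eq:sub}, if $O\ne0$ then the topology of $G$ has a uniformly definable basis.

\subsection{Standing notation}
Fix an $|R|^+$-saturated real closed extension $U$ of $R$. A subscript $U$ denotes extension to $U$. The language of a reduct has a predicate for each of its definable sets, so all elements of $G$ are named.

\emph{In Sections \ref{sec:thin}--\ref{sec:structure} we fix $\CM$ with frame $(K,O,\sim,S,\eps)$, and put $\CN=\CG_{F(\CM)}$. There, ``definable'' means definable in $\CM_U$ with parameters from $G_U$, and ``$\CM$-definable'' means definable over $G$. Semialgebraic subsets of $G_U^n$ may have parameters from $U$.}

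Let $\hO$ and $\hS$ be the convex hulls of $O$ and $S$ in $\tG_U$. For small $s\in S$, $s>0$, every semialgebraic subset of $[0,s]^n_U$ is definable in $\CN_U$. Indeed, it is a fibre of an $R$-semialgebraic family whose parameters can be taken in $[0,s]$.

For a fixed formula $\phi$ of $\CM$, a condition such as ``some instance of $\phi$ defines $(0,b)$'' is first-order in the field, and so transfers between $R$ and $U$. We combine this with the following observation, proved by taking $p>\frac12\sup P$.
\begin{quote}
$(\dagger)$ If $P\sub G$ is a nonempty $R$-semialgebraic set of positive elements, bounded in $\tG$, then there is $p\in P$ such that all elements of $P_U$ are at most $2p$.
\end{quote}

\section{Thin sets}\label{sec:thin}

\begin{lem}\label{lem:intervals}
Assume that $\CM$ is not ordered. If $a\in G_U$ is small and positive and $(0,a)$ is definable, then $a\in\hO$.
\end{lem}

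\begin{proof}
Let $(0,a)$ be an instance of $\phi$, and let $P$ be the set of small $b>0$ in $G$ such that some instance of $\phi$ defines $(0,b)$. Then $P\sub O$ and $a\in P_U$. If $P$ is bounded, apply $(\dagger)$.

Otherwise $G$ is a line and $O=G$. Working in $\CM$, consider the instances $X$ of $\phi$ which have exactly two boundary points, contain some interval $(0,e)$, and satisfy $X\cap-X=\emptyset$. They form an $\CM$-definable family, which includes $(0,b)$ for all $b\in P$. Such an $X$ omits $0$ and a left neighbourhood of $0$, so $0$ is a boundary point. If $X$ had a negative element, the other boundary point would be negative. Then $X\supseteq(0,\infty)$, contradicting $X\cap-X=\emptyset$. Hence the union of the family is $(0,\infty)$, and $\CM$ is ordered, a contradiction.
\end{proof}

\begin{defn}
If $\CM$ is not ordered, a semialgebraic subset of $G_U$ is \emph{thin} if finitely many translates of $[0,r]$ cover it, for some $r\geq 0$ in $O$. If $\CM$ is ordered, all semialgebraic subsets of $G_U$ are called thin.
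\end{defn}

Every thin set, and the restriction of $<$ to it, is definable in $\CN_U$. If $\CM$ is not ordered then $\hO\neq\tG_U$, and we regard $\hO$ as a subgroup of $G_U$. The quotient $G_U/\hO$ is nontrivial and divisible, hence infinite. So in that case $G_U$ is not thin.

The next result refines the uniform bound on lengths of intervals proved in \cite{AP} for strongly bounded structures.

\begin{thm}\label{thm:dichotomy}
Every definable $X\sub G_U$ is thin or has thin complement.
\end{thm}

\begin{proof}
Suppose that $X$ is a counterexample, so that $\CM$ is not ordered. We may change $X$ by a thin set. The boundary points of $X$ in any one coset of $\hO$ lie in a thin arc. Adding or deleting these arcs, we arrange that the points of the boundary $B$ are distinct modulo $\hO$, and that near each of them $X$ occupies exactly one side. By connectedness, $n=|B|$ is positive.

Choose $h>\hO$ such that $nh$ is small and no element of the finite set $B-B+B-B$ lies in $[-h,h]\setminus\hO$. This is possible because $h>\hO$ implies $h/2>\hO$. The points of $B$ are more than $h$ apart, so $X\triangle(X+h)$ differs by a finite set from $Y=B+[0,h]$. Hence the set
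\[
Z=\bigcap_{b\in B}(Y-b)
\]
is definable.

For $e,e'\in B-B$, the arcs $e+[0,h]$ and $e'+[0,h]$ differ by a thin set if $e-e'\in\hO$, and are disjoint otherwise. Let $\bar B$ be the image of $B$ in $G_U/\hO$. It follows that $Z$ differs by a thin set from $E+[0,h]$, where $E$ is a set of representatives for
\[
\bigcap_{b\in\bar B}(\bar B-b)=\{g\in G_U/\hO: g+\bar B=\bar B\}.
\]
This group acts freely on $\bar B$, so its order divides $n$, and $ne\in\hO$ for all $e\in E$. Therefore $\{nz:z\in Z\}$ differs from $(0,nh)$ by a thin set. So $(0,nh)$ is definable, contradicting Lemma \ref{lem:intervals}.
\end{proof}

\begin{cor}\label{cor:uniform}
Assume that $\CM$ is not ordered, and let $\{X_t\}$ be a definable family of subsets of $G_U$. Then $\{t:X_t\text{ is thin}\}$ is definable, and there is $k$ such that each thin $X_t$ meets at most $k$ cosets of $\hO$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:dichotomy}, $X_t$ is thin if and only if $X_t-X_t\ne G_U$. By the same theorem and saturation, there are $k$ and $r\in O$ such that, for all $t$, either $X_t$ or its complement is covered by $k$ translates of $[0,r]$. If $X_t$ is thin, the first alternative holds.
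\end{proof}

\begin{lem}\label{lem:branch}
Let $Z\sub G_U^2$ be definable, with $\dim Z\le1$. Let $g$ be a semialgebraic function with thin domain whose graph lies in $Z$. Then $g$ is definable and has thin image.
\end{lem}

\begin{proof}
After discarding finitely many points of the domain and restricting $Z$, we may assume that the first projection of $Z$ is the domain of $g$ and that all fibres $Z_x$ are finite. It suffices to show that the second projection of $Z$ is thin. For then it is definably ordered, so the function choosing the $i$-th point of $Z_x$ is definable. The set on which this function agrees with $g$ is thin, hence also definable.

We may assume that $\CM$ is not ordered and, by cutting and translating, that $Z\sub[0,r]\times G_U$ with $r\in O$. For an interval $J$, let $Z(J)$ be the definable set $\bigcup\{Z_x:x\in J\cap[0,r]\}$. Suppose that $Z([0,r])$ is not thin. By Corollary \ref{cor:uniform},
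\[
x_0=\sup\{x\in[0,r]:Z([0,x])\text{ is thin}\}
\]
exists. For $0<e<r$ the set $Z([x_0-e,x_0+e])$ is not thin. So its complement $Y_e$ meets at most $k$ cosets of $\hO$, with $k$ independent of $e$. The sets $Y_e$ form a chain, so their union also meets at most $k$ cosets. But the union contains each $y\notin Z_{x_0}$ for which $\{x:(x,y)\in Z\}$ is finite. It is therefore cofinite, a contradiction.
\end{proof}

\section{Reducts which are not linear}\label{sec:short}

The first lemma recovers the field from a family of slopes. The method is that of \cite{MPP}; we give the argument since our group is arbitrary.

\begin{lem}\label{lem:field}
Assume that $O\neq0$ and that some definable function $g$ on an interval has a continuous, strictly monotone derivative. Then $S\ne0$.
\end{lem}

\begin{proof}
By transfer we may work in $\CM$. Translating and changing sign, assume that $g$ is defined near $0$, that $g(0)=0$, and that $g'$ is increasing. We restrict all arguments and values to a neighbourhood of $0$ on which the order of $\tG$ is definable. Put
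\[
f_t(x)=g(t+x)-g(t)-g(x),\qquad \theta(t)=f_t'(0)=g'(t)-g'(0).
\]
Then $\theta$ is an increasing semialgebraic bijection from some interval $J\ni0$ onto an interval $I=(-\delta,\delta)$ of $R$, with $\delta<1$.

Let $k$ be a differentiable germ with $k(0)=0$, and let $t\in J$. Then $k'(0)=\theta(t)$ if and only if, for all $t_1<t<t_2$ in $J$, we have $f_{t_1}(x)<k(x)<f_{t_2}(x)$ for all $x>0$ close enough to $0$. Taking $k=f_v+f_w$ and $k=f_v\circ f_w$, we see that the relations $\theta(v)+\theta(w)=\theta(t)$ and $\theta(v)\theta(w)=\theta(t)$ on $J^3$ are definable.

Any polynomial over $R$ can be scaled so that the absolute values of its coefficients have sum less than $\delta$. It can then be evaluated on $I^n$ by additions and multiplications which stay in $I$. By quantifier elimination, the pullback under $\theta$ of every semialgebraic subset of $I^n$ is definable. These pullbacks are all the semialgebraic subsets of $J^n$.
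\end{proof}

\begin{lem}\label{lem:short}
Assume that $\CM\ne\CG_{alg}$. Let $s\in S$ be small and positive. If an interval $D\sub G_U$ has a definable injection into $[-s,s]$, then $D$ has length in $\hS$. In particular, it is bounded.
\end{lem}

\begin{proof}
All subintervals of $D$ are definable, being preimages of semialgebraic subsets of $[-s,s]$. So it suffices to treat $D=(0,a)$ with $a$ small. Let the injection be an instance of $\phi$. Let $P$ be the set of small $b>0$ in $G$ such that some instance of $\phi$ is an injection $(0,b)\to[-s,s]$. Pulling back semialgebraic sets shows that $P\sub S$. If $P$ is bounded, apply $(\dagger)$.

Otherwise $G$ is a line, and $(0,b)$ is definable for some $b>G$. By Lemma \ref{lem:intervals}, $\CM$ is ordered. It is then an o-minimal expansion of an ordered group, and has definable choice. So it defines a family of injections $f_b:(0,b)\to[-s,s]$, for all large $b$. For each $x>0$, the function $b\mapsto f_b(x)$ is eventually injective or eventually constant. If it is eventually constant for every $x$, the eventual value is an injective function of $x$. In either case $\CM$ defines an injection of a ray into $[-s,s]$. Hence it defines all semialgebraic subsets of powers of that ray. Translating and changing signs gives $\CM=\CG_{alg}$, a contradiction.
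\end{proof}

We can now describe the definable segments over $U$. Their slopes lie in $U$ if $\Lambda=R$, and in $\Q$ otherwise.

\begin{prop}\label{prop:segments}
Assume that $\CM\ne\CG_{alg}$. Let $a$ and $\lambda a$ be small positive elements of $G_U$, and suppose that $\Sigma(\lambda,a)$ is definable. Then one of the following holds.
\begin{enumerate}
\item $\lambda\in K$.
\item $\lambda\in\Lambda$, and $a\le r$ for some $r\in O$ with $r\sim\lambda r$.
\item $a,\lambda a\in\hS$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma(\lambda,a)$ be an instance of $\phi$. We use the fact that a semialgebraic function on $(0,b)$ which respects addition is linear, since its derivative is constant.

\emph{Case 1: $\lambda\in\Lambda$.} Let $P$ be the set of $b>0$ in $G$ such that $b$ and $\lambda b$ are small and $\Sigma(\lambda,b)$ is an instance of $\phi$. Then $b\sim\lambda b$ for all $b\in P$. If $P$ is bounded, $(\dagger)$ gives (2). Otherwise $G$ is a line, and $\CM$ is ordered by Lemma \ref{lem:intervals}. Fix $r\in P$. The instances of $\phi$ which contain $\Sigma(\lambda,r)$ and are graphs of additive functions on intervals $(0,b)$ form an $\CM$-definable family. Its union is the graph of $x\mapsto\lambda x$ on $(0,\infty)$, so (1) holds.

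\emph{Case 2: $\Lambda=R$ and $\lambda\in U\setminus R$.} Consider the set of $(\mu,b)\in R^2$ such that $b$ and $\mu b$ are small and positive and $\Sigma(\mu,b)$ is an instance of $\phi$. It contains a cell $Q$ with $(\lambda,a)\in Q_U$. Since $\lambda\notin R$, the first projection of $Q$ is an open interval.

We first show that $S\neq0$. Choose a nondegenerate closed interval $J\sub R$ and $r>0$ in $R$ such that for each $\mu\in J$ there is $b>r$ with $(\mu,b)\in Q$. Then $r$ and $p=r\max J$ are small elements of $O$. The instances of $\phi$ whose restrictions to $(0,r]$ are additive maps into $(0,p]$ form an $\CM$-definable family. If such a map takes $r$ to $t$, it is $x\mapsto tx/r$. So $(t,x)\mapsto tx/r$ is $\CM$-definable on $rJ\times(0,r]$. Now apply Lemma \ref{lem:field} to $x\mapsto(r\min J+x)x/r$, for positive $x$ near $0$.

Fix a small positive $s\in S$. Near $(\lambda,a)$ there is $(\mu,b)\in Q_U$ with $\mu\ne\lambda$, $b>a/2$ and $|\mu-\lambda|a<s$. Then $x\mapsto(\mu-\lambda)x$ is a definable injection of $(0,\min(a,b))$ into $[-s,s]$. By Lemma \ref{lem:short}, $a\in\hS$. The same argument for $\Sigma(\lambda^{-1},\lambda a)$ gives $\lambda a\in\hS$.
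\end{proof}

\section{Every proper reduct is generated by its frame}\label{sec:structure}

In this section we assume that $\CM\ne\CG_{alg}$, and prove that $\CM=\CN$.

\subsection{Definable subsets of $G^2$}
As in \cite{AP}, the stable case rests on two known theorems.

\begin{fact}\label{fact:stable}
\begin{enumerate}
\item A stable structure which is definable in an o-minimal structure, with a one-dimensional universe, is $1$-based \cite{HOP}.
\item In a $1$-based stable group, every definable subset of a cartesian power is a Boolean combination of cosets of $\acl^{eq}(\emptyset)$-definable subgroups \cite[Theorem 4.1]{HP1}.
\end{enumerate}
\end{fact}

The \emph{standard subgroups} of $G^2$ are $\{0\}\times G$ and the following: for a line, the graphs of $x\mapsto\lambda x$ with $\lambda\in K$; for a circle, the groups $\{ny=mx\}$ with $n\geq1$ and $m\in\Z$. The graph of an affine function with slope in $K$ lies in a coset of a standard subgroup.

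\begin{thm}\label{thm:curves}
Every definable $C\sub G_U^2$ with $\dim C\le1$ is covered by finitely many translates of sets of the following kinds:
\begin{enumerate}
\item standard subgroups;
\item segments $\{(x,\lambda x):0\le x\le r\}$, where $r\sim\lambda r$ and both elements are small;
\item squares $[0,s]^2$, where $s\in S$ is small.
\end{enumerate}
\end{thm}

\begin{proof}
If $O=0$, then $\CM$ is strongly minimal by Theorem \ref{thm:dichotomy}. By Fact \ref{fact:stable} and the bound on its dimension, $C$ is covered by finitely many cosets of proper $\CM$-definable subgroups of $G^2$. By Lemma \ref{lem:subgroups}, each of these is covered by finitely many cosets of standard subgroups.

Assume that $O\ne0$. Partition $C$ into points, vertical and horizontal intervals, and graphs of strictly monotone semialgebraic $C^1$ functions $g:D\to G_U$ on intervals. We arrange that each $g'$ is constant or strictly monotone, and that $|g'|-1$ does not change sign. Only the graphs need attention. They are not yet known to be definable.

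\emph{Case 1: $g'$ is strictly monotone.} We cover the graph by squares. Exchanging coordinates if necessary, assume that $|g'|\le1$. By Lemma \ref{lem:branch}, the restriction of $g$ to a thin subinterval is definable. So by Lemma \ref{lem:field} there is a small positive $s\in S$. On the interval $D'=\{x\in D:x+s\in D\}$, computed in $\tG_U$, the function
\[
\Delta(x)=g(x+s)-g(x)
\]
is strictly monotone and has values in $[-s,s]$. Its graph lies in the definable set
\[
\{(x,z):\exists y\,\bigl((x,y)\in C\wedge(x+s,y+z)\in C\bigr)\}.
\]
This set has finite fibres over all but finitely many $x$, so its dimension is at most $1$. The domain of $\Delta^{-1}$ is thin, so $\Delta^{-1}$ is definable by Lemma \ref{lem:branch}. By Lemma \ref{lem:short}, $D'$ is empty or has length in $\hS$. Hence $D$ has length in $\hS$, and so does $g(D)$, since $|g'|\le1$.

\emph{Case 2: $g$ is affine of slope $\lambda$, and $D$ is thin.} Then $g$ is definable by Lemma \ref{lem:branch}. If $D$ is bounded, apply Proposition \ref{prop:segments} to $\Sigma(|\lambda|,a)$, where $a$ is a quarter of the length of $D$. Its three alternatives give covers of the three kinds. If $D$ is unbounded, apply the proposition with some $a>G$, to get $\lambda\in K$.

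\emph{Case 3: $g$ is affine of slope $\lambda$, and $D$ is not thin.} Here $\CM$ is not ordered. We show that $\lambda\in K$, adapting the stabilizer argument of \cite{AP}. Let $C_\lambda$ be the set of $p\in C$ such that $C-p$ coincides near the origin with the graph of $x\mapsto\lambda x$. It contains all but finitely many points of the graph of $g$. It is definable, by comparing the germ of $C$ at $p$ with its germ at one of those points. It is a finite union of points and graphs of affine functions of slope $\lambda$. By Corollary \ref{cor:uniform},
\[
H=\{v\in G_U^2:\ C_\lambda\triangle(C_\lambda+v)\text{ has thin first projection}\}
\]
is a definable subgroup. It contains $(h,\lambda h)$ for all $h$ close enough to $0$. Since the first projection of $C_\lambda$ is not thin, $H$ lies in $C_\lambda-C_\lambda$, which has dimension $1$.

Apply Lemma \ref{lem:subgroups} over $U$. For a circle, we get $\lambda\in\Q=K$. For a line, the map $x\mapsto\lambda x$ on $G_U$ is defined by an instance of some $\phi$. If $\lambda\in\Lambda$, then $\lambda\in K$ by transfer. Suppose instead that $\lambda\in U\setminus R$. The set of slopes of the endomorphisms defined by instances of $\phi$ is semialgebraic over $R$, so it contains a neighbourhood of $\lambda$. Taking differences, $x\mapsto\nu x$ is definable for positive $\nu\in U$ arbitrarily close to $0$. For $0<r\in O$, the intervals $(0,r/\nu)$ are then definable, contradicting Lemma \ref{lem:intervals}.
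\end{proof}

\subsection{The algebraic closure}
Write $\acl$ for the algebraic closure in $\CM_U$, and $\dcl_\CN$ for the definable closure in $\CN_U$.

\begin{lem}\label{lem:model}
If $A=\acl(A)\sub G_U$, then $A$ is an elementary substructure of $\CM_U$. Hence a set which is definable over $A$ in $\CM_U$, and definable in $\CN_U$, is definable over $A$ in $\CN_U$.
\end{lem}

\begin{proof}
Let $X\sub G_U$ be nonempty and definable over $A$. Its boundary is finite and definable over $A$: either the topology is definable, or $O=0$ and $X$ is finite or cofinite. So the boundary lies in $A$. Now $A$ is a subgroup containing $G$, and $2x\in A$ implies $x\in A$. Therefore $A$ meets every component of the complement of that boundary, and so it meets $X$. The Tarski--Vaught test gives the first assertion. For the second, the existence of suitable parameters for a given formula of $\CN$ is a first-order statement over $A$.
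\end{proof}

\begin{prop}\label{prop:acl}
Let $A=\acl(A)$ and $c\in G_U$. Choose $c_1=c$ and $c_{n+1}$ with $(n+1)c_{n+1}=c_n$. Then $\acl(Ac)$ is the increasing union of the sets $\dcl_\CN(Ac_n)$.
\end{prop}

\begin{proof}
Each $c_n$ lies in $\acl(Ac)$. Conversely, let $d\in\acl(Ac)$. There is a set $C\ni(c,d)$, definable over $A$, all of whose fibres $C_x$ are finite. The sets listed in Theorem \ref{thm:curves} are $\CN$-definable. By Lemma \ref{lem:model}, the translation vectors in that theorem can be taken in $A^2$. So $(c,d)\in v+T$, where $v\in A^2$ and $T$ is one of those sets.

If $T=\{0\}\times G_U$, then $c\in A$, and so $d\in A$. If $T$ is the graph of a function, then $d\in\dcl_\CN(Ac)$. If $T=\{ny=mx\}$, put $c'=(n-1)!\,c_n$, so that $nc'=c$. Then $n(d-mc')\in A$, hence $d-mc'\in A$ and $d\in\dcl_\CN(Ac_n)$.

Finally, let $T=[0,s]^2$. The set $(C-v)\cap T$ is definable in $\CN_U$, and by Lemma \ref{lem:model} it is definable there over $A$. Its fibres are finite, and $\CN$ defines the order on $[0,s]$. So $d\in\dcl_\CN(Ac)$.
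\end{proof}

\subsection{Definable subsets of $G^n$}

\begin{thm}\label{thm:generation}
If $\CM\ne\CG_{alg}$, then $\CM=\CG_{F(\CM)}$.
\end{thm}

\begin{proof}
We show by induction on the length of a tuple $\bar c$ that every $\CN$-elementary map $\sigma:\acl(\bar c)\to G_U$ is $\CM$-elementary. For the empty tuple, $\sigma$ is the identity on $G$.

Let $A=\acl(\bar c)$, and let $\sigma$ be $\CN$-elementary on $\acl(Ac)$. By induction it is $\CM$-elementary on $A$. By Theorem \ref{thm:dichotomy} and Lemma \ref{lem:model}, each $\CM$-formula in one variable over $A$ is equivalent to an $\CN$-formula over $A$, and $\sigma$ preserves this equivalence. Hence $\sigma$ is $\CM$-elementary on each set $Ac_n$, and therefore on $\dcl_\CN(Ac_n)$. Proposition \ref{prop:acl} completes the induction.

If $\bar c$ and $\bar c'$ have the same $\CN$-type, then by saturation $\bar c\mapsto\bar c'$ extends to an $\CN$-elementary map on $\acl(\bar c)$. So they have the same $\CM$-type. By compactness, every formula of $\CM$ is equivalent to a formula of $\CN$.
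\end{proof}

\section{Every frame occurs}\label{sec:realization}

Now let $F=(K,O,\sim,S,\eps)$ be an arbitrary frame of $G$, and let $\hO,\hS$ again be the convex hulls in $\tG_U$. The goal of this section is:

\begin{thm}\label{thm:realization}
$F(\CG_F)=F$. If $G$ is a line, then $\CG_F\neq\CG_{alg}$.
\end{thm}

\subsection{Definable functions of one variable}
Consider $\tG_U$ in the language $\mathcal L$ consisting of $<$, $+$, constants for $\tG$, and the following functions:
\begin{enumerate}
\item[(a)] $x\mapsto\kappa x$, for $\kappa\in K$;
\item[(b)] for $p>0$ with $p\sim\mu p$, the function $\mu_p$ equal to $\mu x$ on $[-p,p]$ and to $0$ elsewhere;
\item[(c)] for $0<s\in S$, every $R$-semialgebraic $h:[-s,s]^n\to[-s,s]$, extended by $0$.
\end{enumerate}
Let $A$ be an $\mathcal L$-substructure, and put $A_S=A\cap\hS$. By (c), an element of $\hS$ which is definable in the field $U$ over $R\cup A_S$ lies in $A$.

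An \emph{$A$-interval} is a nonempty open interval with endpoints in $A\cup\{\pm\infty\}$. Each $A$-interval $D$ contains a point $c\in A$. A function $f:D\to\tG_U$ with $f(D\cap A)\sub A$ is \emph{basic} if one of the following holds:
\begin{enumerate}
\item[(B1)] $f$ is affine, with slope in $K$;
\item[(B2)] $f$ is affine, with slope $\lambda\in\Lambda$, and $D$ has length at most some $a$ with $a\sim\lambda a$;
\item[(B3)] the function $x\mapsto f(c+x)-f(c)$ is semialgebraic over $R\cup A_S$, and its domain and image lie in $[-s,s]$ for some $s\in S$.
\end{enumerate}
Condition (B3) does not depend on $c$. The restriction of a basic function to an $A$-interval is basic.

\begin{lem}\label{lem:terms}
For each $\mathcal L$-term $t(x)$ over $A$, there is a partition of $\tG_U$ into finitely many points of $A$ and $A$-intervals, such that $t$ is basic on each interval. Every nonempty subset of $\tG_U$ defined by a quantifier-free formula over $A$ meets $A$.
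\end{lem}

\begin{proof}
We first record two properties of a basic function $f:D\to\tG_U$.

(i) \emph{For $b\in A$, the sets $\{f>b\}$ and $\{f<b\}$ are finite unions of points of $A$ and $A$-intervals.} Suppose that $f$ satisfies (B1) or (B2), with slope $\lambda\ne0$. A solution of $f(x)=b$ in $D$ equals $c+\lambda^{-1}(b-f(c))$. It lies in $A$, by (a) or by applying (b) to $\lambda^{-1}$ and $|\lambda|a$. Suppose that $f$ satisfies (B3). If $b-f(c)\notin\hS$, then $f-b$ has constant sign. Otherwise the translates of the two sets by $-c$ are semialgebraic over $R\cup A_S$, so their endpoints lie in $A$.

(ii) \emph{If the length of $D$ is in $\hS$, or if $f$ is nonconstant and $f(D)$ lies in an interval with length in $\hS$, then $f$ satisfies (B3).} For (B1), note that $S$ is a $K$-subspace by (F2) and (F4). For (B2), suppose that $s\in S$ bounds the length of $D$, and put $a'=\min(a,s)$. Then $a'\sim\lambda a'$ by (F3), so $\lambda a'\in S$ by (F4). If the bound is on $f(D)$, argue in the same way with $f^{-1}$.

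We now use induction on terms. Constants and the variable satisfy (B1). Multiplication by a nonzero $\kappa\in K$ preserves each of (B1)--(B3).

\emph{Sums.} Consider two basic functions on the same $A$-interval. If one satisfies (B3), then by (ii) both do, and so does the sum. If both satisfy (B1), so does the sum. Otherwise they are affine, with slopes $\lambda$ and $\mu$, and at least one satisfies (B2). Let $a$ be the least of the bounds supplied by (B2). By (F2) and (F3), each of $\lambda a$ and $\mu a$ is zero or equivalent to $a$. The same then holds for $(\lambda+\mu)a$, so the sum satisfies (B1) or (B2).

\emph{Composition with $\mu_p$.} By (i) we may subdivide, and assume that $|f|\le p$ throughout $D$ and that $f$ is nonconstant. Note that $2p\sim2\mu p$. If $f$ satisfies (B3), put $s'=\min(s,2p)$. Then $|f-f(c)|\le s'$, and $\mu s'\in S$ by (F3) and (F4). So $\mu_p\circ f$ satisfies (B3). Otherwise $f$ has slope $\lambda\ne0$. Put $a'=2p/|\lambda|$ in case (B1), and $a'=\min(a,2p/|\lambda|)$ in case (B2). The length of $D$ is at most $a'$, and (F2) and (F3) give
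\[
a'\sim\lambda a'\sim\mu\lambda a'.
\]
So $\mu_p\circ f$ satisfies (B2).

\emph{Composition with $h$.} By (i) we may assume that $(f_1,\dots,f_n)$ maps $D$ into $[-s,s]^n$, and that some $f_i$ is nonconstant. By (ii), the length of $D$ is in $\hS$, and all $f_j$ satisfy (B3). Since $f_j(c)\in A_S$, the function $h(f_1,\dots,f_n)$ satisfies (B3).

This proves the first assertion. The second follows from the first and (i).
\end{proof}

\begin{prop}\label{prop:basic}
Every partial function $G_U\to G_U$ definable in $(\CG_F)_U$ is, outside a finite set, a finite union of basic functions, for $A=\tG_U$.
\end{prop}

\begin{proof}
A quantifier-free $\mathcal L$-formula defines an $R$-semialgebraic subset of $G_U^n$, and every generating relation of $\CG_F$ is defined by such a formula. Let $\phi(x,\bar y)$ be quantifier-free, and let $\bar b$ be a tuple from $G_U$. Suppose that $\phi(x,\bar b)$ has a solution in $G_U$. By Lemma \ref{lem:terms}, applied to the substructure generated by $\bar b$, it has a solution in $G_U$ of the form $t(\bar b)$. By saturation, finitely many terms $t$ suffice for all $\bar b$.

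Hence the quantifier-free definable subsets of the $G_U^n$ are closed under projection. It also follows that a definable function is given piecewise by finitely many terms with parameters. Apply Lemma \ref{lem:terms} to these terms.
\end{proof}

\subsection{Computing the frame}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Write $F(\CG_F)=(K',O',\sim',S',\eps')$. By construction, $F\le F(\CG_F)$.

\emph{$O'=O$ and $\eps'=\eps$.} We adapt an automorphism argument from \cite{AP}. There is nothing to prove if $\eps=1$, or if $G$ is a circle and $O=\tG$. In the other cases, let $I$ be an interval $(0,r)$ with $r\notin O$ small, or the positive ray if $G$ is a line. We must show that $\CG_F$ does not define $I$.

No finite family of intervals with lengths in $O$ covers $I$. So by saturation there is $c\in I_U$ outside the $K$-subspace $\tG+\hO$ of $\tG_U$. Choose a $K$-linear automorphism of $\tG_U$ which fixes this subspace pointwise and sends $c$ to $-c$. It induces a group automorphism of $G_U$. Apart from addition and the maps from $K$, each generating relation lies in a power of $\hO$. So we obtain an automorphism of $(\CG_F)_U$ which fixes $G$ pointwise and does not preserve $I_U$.

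\emph{$K'=K$.} We may assume that $G$ is a line. On a ray, a basic function must satisfy (B1). By Proposition \ref{prop:basic}, every definable function on a ray is eventually affine with slope in $K$. Thus $K'=K$. Also, no ray injects definably into a bounded interval, so $\CG_F\ne\CG_{alg}$.

\emph{The relations $\sim'$ and $\sim$ agree.} Suppose that $\CG_F$ defines $\Sigma(\lambda,a)$, with $a$ and $\lambda a$ small. Then $a\in O'=O$. For some $n$, the map $x\mapsto\lambda x$ is basic on an interval of length at least $a/n$. In case (B1), $\lambda\in K$. In case (B2), $a/n\sim\lambda a/n$ by (F3). In case (B3), $a,\lambda a\in S$. In each case (F2) or (F4) gives $a\sim\lambda a$.

\emph{$S'=S$.} Let $a\in S'$ be small and positive. Choose $\eta>0$ in $G_U$ below all positive elements of $G$. There is a semialgebraic injection $(0,a)\to(0,\eta)$, and it is definable in $(\CG_F)_U$ because $a\in S'$. For some $n$, it is basic on an interval of length at least $a/n$. If it were affine there with slope $\lambda\in\Lambda$, its image would have length at least $|\lambda|a/n>\eta$. So (B3) holds, and $a\in S$.
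\end{proof}

\section{Conclusion: the proofs of Theorems \ref{thm:main} and \ref{thm:groups}}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
The maps $F\mapsto\CG_F$ and $\CM\mapsto F(\CM)$ preserve the order. By Lemma \ref{lem:frame} and Theorems \ref{thm:generation} and \ref{thm:realization}, they are mutually inverse away from $\CG_{alg}$. For a line, $\CG_{alg}$ is not of the form $\CG_F$. For a circle, the frame of $\CG_{alg}$ has $S=\tG$, and it generates $\CG_{alg}$ because four translates of $[0,u/4]$ cover $G$. This proves Theorem \ref{thm:general}. Theorem \ref{thm:main} is the case $G=\la R;+\ra$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arch}]
The only convex subgroups are $0$ and $R$. Frames with $O=0$ give the last row. Let $O=R$. By (F2), (F3) and the archimedean property, the truth of $a\sim\lambda a$ does not depend on $a\ne0$. So $L=\{\lambda:1\sim\lambda\}\cup\{0\}$ is a field containing $K$, and $a\sim b$ if and only if $b/a\in L$. Conversely, every field $L$ between $K$ and $R$ defines in this way a relation satisfying (F2) and (F3). Finally, (F4) allows $S=R$ exactly when $L=R$.
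\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
(1) Let $k$ be the index of $G$. Since $G$ is divisible, it is the set of $k$-th powers, and so is definable from $*$. Coset representatives identify $R$, definably in $\la R;*\ra$, with the disjoint union of $k$ copies of $G$ and a finite set. Thus a subset of $R^n$ is coded by finitely many subsets of powers $G^m$, $m\le n$. It is definable in an expansion of $\la R;*\ra$ exactly when its codes are.

Conjugation by any element is a semialgebraic automorphism of $G$ of finite order. Its slope is therefore $\pm1$, so it is $\pm\mathrm{id}$. Hence the codes of $*$ are definable in $\la G;+\ra$. It follows that passing to the induced structure on $G$ is an order isomorphism onto the structures between $\la G;+\ra$ and $\CG_{alg}$. Now apply Theorem \ref{thm:general}, noting that $G$ is a line exactly when it is torsion-free.

(2) By the coding we may work on $G$. Let $\CM'$ be generated by $+$ and the $\CM$-definable subsets of $G^2$. The two structures have the same $K$, $O$, $\sim$ and $\eps$. Let $S'\sub S$ be their remaining invariants, and suppose that $S\ne0$. Then $\CM'$ defines the germ given by $x\mapsto x+x^2$ in a chart centred at $0$. This germ has derivative $1$ at $0$ and is not the identity, so it is not affine. By Lemma \ref{lem:field}, there is a small positive $s\in S'$. For each small positive $a\in S$, the structure $\CM'$ defines an injection $[0,a]\to[0,s]$. Hence $S'=S$. If $\CM\neq\CG_{alg}$, Theorem \ref{thm:generation} gives $\CM'=\CM$. If $\CM=\CG_{alg}$, then $\CM'$ defines an injection $G\to[0,s]$, and again $\CM'=\CM$.

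(3) The group $\la R_{>0};\cdot\ra$ is a line. There is no semialgebraic exponential function, so $\Lambda=\Q$, and the frames are the stated triples. If $R$ is archimedean there are five of them, and the least gives $\la R;\cdot\ra$.
\end{proof}

\subsection{A comment on reducts without a group law}
By Theorem \ref{thm:groups}(2), all the reducts classified above are generated by ternary relations. No such bound holds in general, even if the reduct defines a group on the quotient $R^\times/\{\pm1\}$.

\begin{prop}\label{prop:nogroup}
For each $n\ge1$ there is a reduct of $\CR_{alg}$ which is not generated by its definable subsets of $R^n$.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_n$ be distinct primes, let $p_0=1$, and let $\Gamma\cong\Z^n$ be the multiplicative group they generate. Let $\mathcal W$ be the structure on $R$ whose relations are the semialgebraic sets invariant under all sign changes of coordinates, together with
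\[
P=\{(x_0,\dots,x_n):\ |x_i|=p_i|x_0|\text{ for all }i,\ \ x_0x_1\cdots x_n>0\}.
\]
Suppose that $e:R_{>0}\to\mathbb F_2$ satisfies $\sum_ie(p_it)=0$ for all $t$. Then $x\mapsto(-1)^{e(|x|)}x$, with $0$ fixed, is an automorphism of $\mathcal W$.

On a coset of $\Gamma$, such functions $e$ correspond to the linear functionals on
\[
\mathbb F_2[T_1^{\pm1},\dots,T_n^{\pm1}]/(1+T_1+\dots+T_n).
\]
A nonzero multiple of $1+T_1+\dots+T_n$ has an $n$-dimensional Newton polytope, and so at least $n+1$ terms. Hence any $n$ distinct monomials are linearly independent in the quotient. So the values of $e$ at any $n$ points of the coset can be prescribed.

Let $X\sub R^n$ be definable in $\mathcal W$ over a finite set $B$, and let $Z=\bigcup_{b\in B}\Gamma|b|$. Let $\tau_t$ be the transposition of $t$ and $-t$, and suppose that $t>0$ is not in $Z$. Given $\bar x\in R^n$, choose $e$ supported on $\Gamma t$ which agrees with the indicator function of $\{t\}$ at each nonzero $|x_i|$. The resulting automorphism fixes $B$ and acts on $\bar x$ as $\tau_t$ does. Thus $\tau_t$ preserves $X$.

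The set of $t>0$ such that $\tau_t$ does not preserve $X$ is semialgebraic and contained in $Z$. Since $Z$ spans a finite-dimensional $\Q$-vector space, it contains no interval, so this set is finite. Consequently, a set definable from finitely many such $X$ and finitely many parameters is preserved by all but finitely many $\tau_t$. But no $\tau_t$ preserves $P$, as the tuple $(t,p_1t,\dots,p_nt)$ shows.
\end{proof}

\section{Appendix: the proof of Fact \ref{fact:slopes}}

Hrushovski and Pillay proved that a Nash group over $R$ is locally Nash isomorphic to $H(R)$, for some connected algebraic group $H$ over $R$. This is \cite[Theorem A]{HP2}; see \cite[Section 2]{HP3} for arbitrary real closed fields. For our $G$, the group $H$ has dimension one. So it is the additive group, a torus or an elliptic curve.

Suppose that (b) fails. Over some real closed $R'\supseteq R$ there is then an affine function of slope $\lambda\in R'\setminus\Q$. After translation, it gives a Nash local endomorphism of $H(R')$. The Zariski closure of its graph is an irreducible curve in $H^2$ through the origin. This curve is invariant under translation by infinitely many of its own points, so it is an algebraic subgroup. As in Lemma \ref{lem:subgroups}, for some $n\geq1$ the element $n\lambda$ is the derivative of an algebraic endomorphism of $H$. For a torus or an elliptic curve, such a derivative is an integer or an imaginary quadratic number. Neither is possible here, so $H$ is the additive group. Thus $\omega$ has a Nash primitive near $0$ and, by translation, near every point.

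The group $G$ has a finite atlas of Nash charts, each an interval of $R$. On a chart write $\omega=w(x)\,dx$. The field $k=R(x,w)$ consists of meromorphic Nash functions on the chart, and is closed under differentiation. A Nash primitive of $w$ on a subinterval is algebraic over $k$, and its normalized trace is a primitive of $w$ lying in $k$. This primitive has no poles, since $w$ has none. So $\omega$ has a Nash primitive on each whole chart.

Adjusting constants, we glue these primitives to a function $\varphi:\tG\to R$ with $\varphi(0)=0$ and $d\varphi=\omega$, whose restriction to $G$ is semialgebraic. It is a homomorphism, by the invariance of $\omega$. It is strictly monotone and has convex image. If $G$ is a line, the image is a nonzero semialgebraic subgroup of $R$, hence is $R$. If $G$ is a circle, rescale so that $\varphi(u)=1$. Then $\varphi$ identifies $G$ with $[0,1)$ under addition modulo $1$. So (a) holds. \qed

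\end{document}
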